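\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\mgamma}{\widehat{\Gamma}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\phi}{\varphi}

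\title{A Simpler Isomorphism Test for Graphs Excluding Small Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We give a short proof of the theorem of Grohe, Neuen and Wiebking that isomorphism of $n$-vertex graphs with an excluded $h$-vertex minor can be decided in time $n^{\polylog(h)}$.
 It also covers Neuen's extension to excluded topological subgraphs.
 Both earlier proofs rest on a long analysis of the Weisfeiler-Leman algorithm in dimension two or three.
 We replace it by an elementary argument that discards the smaller sides of certain separators.
\end{abstract}

\section{Introduction}

No polynomial-time algorithm is known for the Graph Isomorphism Problem, but Babai \cite{Babai16} showed that it can be solved in time $n^{\polylog(n)}$.
His methods, which extend those of Luks \cite{Luks82}, were later used to make the exponent polylogarithmic in a structural parameter of the input.
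This was done for the maximum degree \cite{GroheNS23} (see \cite{HajiaghayiJ26} for a recent improvement), the Euler genus \cite{Neuen22} and the tree-width \cite{Wiebking20}.
Grohe, Neuen and Wiebking \cite{GroheNW23} then treated all graphs with an excluded $h$-vertex minor, improving Ponomarenko's bound of $n^{\poly(h)}$ \cite{Ponomarenko91}.
Neuen \cite{NeuenTop} extended their result to excluded topological subgraphs.
We give a simpler proof of both results.

\begin{theorem}
 \label{thm:main}
 Isomorphism of $n$-vertex graphs that exclude some $h$-vertex graph as a minor, or just as a topological subgraph, can be decided in time $n^{\polylog(h)}$.
\end{theorem}

In either case the graphs exclude the complete graph $K_h$ as a topological subgraph, and this is all that we use.
The number $h$ need not be part of the input.

We keep the decomposition strategy of \cite{GroheNW23}.
Its central notion is the \emph{closure} of a vertex set $X$.
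This is the set of vertices that end up with a color of their own when we individualize $X$ and then alternate between Color Refinement and individualizing all color classes of size at most $t = \poly(h)$.
The strategy needs two graph-theoretic facts.
First, every component left after deleting a closure has fewer than $h$ neighbors.
Second, one can find an isomorphism-invariant \emph{initial set} that is contained in the closure of a few of its vertices.

The second fact is the hard part of both earlier proofs.
In \cite{GroheNW23} it is obtained by a case analysis of the $2$-dimensional Weisfeiler-Leman coloring, with recursive contractions, restarts and an auxiliary pair-colored graph.
The algorithm of \cite{NeuenTop} is easier to state, since it takes a color class of the $3$-dimensional Weisfeiler-Leman algorithm, but its analysis is a long construction of disjoint paths.
That paper imports the first fact from \cite{GroheNW23}.

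Our starting point is that the separators at which a closure stops are not only small.
No two vertices of such a separator can be separated by $t$ other vertices.
Consequently these separators do not cross, and we may delete the smaller side of each of them at once.
What remains is the initial set.
It lies in the closure of \emph{any} two of its vertices that can be separated by $t$ vertices, and a count of edges shows that such a pair exists unless the set is small.
The argument takes about a page and uses no Weisfeiler-Leman algorithm beyond Color Refinement.
We also shorten the proof of the first fact.
Here we keep the bottom-up induction of \cite{GroheNW23}, but replace its alternating-path analysis and density estimates by Menger's theorem and one random choice.

The idea behind our initial set comes from isomorphism tests for bounded tree-width.
Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{LokshtanovPPS17} join highly connected pairs of vertices by edges and decompose the resulting \emph{improved graph} along clique separators, using work of Leimer \cite{Leimer93}; see also \cite{ElberfeldS17,GroheNSW20} and, for excluded minors, \cite{LokshtanovPPS22}.
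Grohe and Neuen \cite[Section 5.3]{GroheN21} observe that, for bounded tree-width, each part of this decomposition is the closure of a single vertex.
Our initial set plays the role of a central part, although we construct neither the improved graph nor its decomposition.
To our knowledge, this route to the initial set in \cite{GroheNW23,NeuenTop} is new.

Apart from textbook material, we use three results without proof: the bound on the average degree of graphs without a topological $K_h$, and the group-theoretic algorithms of Neuen \cite{Neuen22} for hypergraphs and of Wiebking \cite{Wiebking20} for labeling cosets.
The two algorithms are also black boxes in \cite{GroheNW23,NeuenTop}, and neither concerns excluded minors.
No statement from \cite{GroheNW23,NeuenTop} is assumed.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:groups} states the two algorithms and derives the subroutines we need from them.
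The two graph-theoretic facts are proved in Section~\ref{sec:structure}, and Section~\ref{sec:algorithm} contains the isomorphism test.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple.
In a \emph{colored graph} the vertices carry colors, which isomorphisms have to preserve.
For $Y \subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$, and let $N[Y] \coloneqq Y \cup N(Y)$.
We call $Y$ \emph{connected} if it is non-empty and $G[Y]$ is connected, and we identify components with their vertex sets.
Note that a connected set $Y$ is a component of $G - N(Y)$.
A set $F$ \emph{separates} two vertices if they lie in different components of $G - F$; in particular, neither of them is in $F$.
A construction is \emph{isomorphism-invariant} if every isomorphism between two inputs maps the first output to the second.

We use Menger's theorem in its augmenting form.
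Disjoint paths are always vertex-disjoint.

\begin{theorem}[see \cite{FordF62}]
 \label{thm:menger}
 Let $U$ be a set of sources and $W$ a set of sinks in an acyclic digraph.
 Suppose that $k$ disjoint paths lead from $U_0 \subseteq U$ to $W_0 \subseteq W$, where $|U_0| = |W_0| = k$.
 Then some set of at most $k$ vertices meets all paths from $U$ to $W$, or there are $u \in U \setminus U_0$ and $w \in W \setminus W_0$ such that $k+1$ disjoint paths lead from $U_0 \cup \{u\}$ to $W_0 \cup \{w\}$.
\end{theorem}

This is one step of the Ford-Fulkerson algorithm with unit vertex capacities: an augmentation never releases a source or sink that is already in use.

\subsection{Minors and Topological Subgraphs}

A graph $H$ is a \emph{topological subgraph} of $G$ if $G$ has a subgraph isomorphic to a subdivision of $H$.
In this case $H$ is also a minor of $G$.
The relation is transitive.

\begin{theorem}[\cite{BollobasT98,KomlosS96}]
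 \label{thm:degree}
 There is an integer $a \geq 1$ such that, for all $h$, every graph without $K_h$ as a topological subgraph has average degree at most $ah^2$.
\end{theorem}

\subsection{Color Refinement and the Closure}

Let $t \geq 2$.
We consider two operations on a partition of $V(G)$.
\begin{description}
 \item[Refine:] Keep two vertices of a class together if and only if they have equally many neighbors in every class.
 \item[Split:] Replace every class of size at most $t$ by its singletons.
\end{description}
A partition is \emph{stable} if neither operation changes it.
Starting from a partition $\CP$ and alternating the two operations, we reach a stable partition $\CP^*$ within $|V(G)|$ rounds.
This procedure goes back to Ponomarenko \cite{Ponomarenko89}.
If a stable partition refines $\CP$, then it also refines the result of either operation.
Hence $\CP^*$ is the coarsest stable refinement of $\CP$.
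A partition \emph{isolates} a set $X$ if $\{x\}$ is a class for every $x \in X$.

\begin{definition}[\cite{GroheNW23}]
 Let $\CP$ be the coarsest partition of $V(G)$ that isolates $X$.
 The \emph{closure} $\cl^G(X)$ is the set of all vertices that form singleton classes of $\CP^*$.
\end{definition}

The closure depends on $t$ and ignores any colors of $G$.
It is isomorphism-invariant and computable in polynomial time.
The following two properties are immediate.
\begin{enumerate}[label=(P\arabic*)]
 \item\label{p:isolate} A stable partition of $G$ that isolates $X$ also isolates $\cl^G(X)$.
 \item\label{p:restrict} If $Z$ is a union of classes of a stable partition of $G$, then these classes form a stable partition of $G[Z]$.
\end{enumerate}

\subsection{Group Theory}

Let $\mgamma_t$ be the class of finite groups whose composition factors all embed into the symmetric group of degree $t$.
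It is closed under subgroups, homomorphic images and extensions \cite{Luks82}.
A \emph{coset from $V_1$ to $V_2$} is either empty or a set $\theta \circ \Gamma$, where $\theta\colon V_1 \to V_2$ is a bijection and $\Gamma \leq \Sym(V_1)$.
It is a \emph{$\mgamma_t$-coset} if it is empty or $\Gamma \in \mgamma_t$.
We represent it by $\theta$ and generators of $\Gamma$.
Equality of cosets, induced actions and generating sets of polynomial size can be computed in polynomial time \cite{Seress03}.
If a union of cosets $\theta_j \circ \Gamma_j$ is itself a coset, then its group is generated by the $\Gamma_j$ and the permutations $\theta_1^{-1} \circ \theta_j$, so we can compute the union as well.

Throughout, $\polylog(t)$ stands for $\CO((\log t)^c)$ with an absolute constant $c$.

\section{Group-Theoretic Subroutines}
\label{sec:groups}

We need one subroutine that restricts the possible isomorphisms on a closure, and one that combines the isomorphisms of the components outside it.
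Both are known \cite{GroheNW23,Neuen22}.
We include proofs so that everything rests on the next two theorems.

\subsection{Hypergraphs and Labeling Cosets}

\begin{theorem}[Neuen {\cite[Theorem 1.1]{Neuen22}}]
 \label{thm:hypergraph}
 Given hypergraphs on $V_1$ and $V_2$ with at most $n$ vertices and $m$ hyperedges each, and a $\mgamma_t$-coset $\Lambda$ from $V_1$ to $V_2$, the coset of all hypergraph isomorphisms in $\Lambda$ can be computed in time $(n+m)^{\polylog(t)}$.
\end{theorem}

The output is again a $\mgamma_t$-coset, so we can apply the theorem to several families of hyperedges in turn.
In particular, we can require that vertex colors are preserved, using one family of singletons for each color.

A \emph{labeling coset} of a set $S$ is a non-empty coset from $S$ to $\{1,\dots,|S|\}$.

\begin{theorem}[Wiebking {\cite[Theorem 22 and Corollary 35]{Wiebking20}}]
 \label{thm:labeling}
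 For $i \in \{1,2\}$, let $S_i$ be a set of size at most $d$, where $d \geq 2$, and let $\CM_i$ be a multiset of at most $m$ pairs $(c,L)$, where $c$ is a color and $L$ is a labeling coset of $S_i$.
 The coset of all bijections $\psi\colon S_1 \to S_2$ for which $(c,L) \mapsto (c,L \circ \psi^{-1})$ turns $\CM_1$ into $\CM_2$ can be computed in time $(d+m)^{\polylog(d)}$.
\end{theorem}

Wiebking computes canonical labelings of colored sets of labeling cosets.
The form above follows by merging equal cosets, recording their multiset of colors as a new color, and comparing canonical forms.

\subsection{Lifting a Coset}

Both subroutines use the following wreath product construction (cf.\ \cite{GroheNSW20,Neuen19}).
Let $V_1$ and $V_2$ be disjoint, and let $\Omega_x$, for $x \in V_1 \cup V_2$, be pairwise disjoint non-empty sets of size at most $t$.
For all $x,y \in V_1 \cup V_2$, let $\Psi(x,y)$ be a coset from $\Omega_x$ to $\Omega_y$.
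Assume that these cosets contain the identity maps and are closed under inverses and composition.
A \emph{lift} of a bijection $\phi$ is a map that acts on $\Omega_x$ as an element of $\Psi(x,\phi(x))$, for every $x$ in the domain of $\phi$.

\begin{lemma}
 \label{la:lift}
 Given these data and a $\mgamma_t$-coset $\Lambda$ from $V_1$ to $V_2$, the lifts of the elements of $\Lambda$ form a $\mgamma_t$-coset.
 It can be computed in time $n^{\polylog(t)}$, where $n \coloneqq \sum_x |\Omega_x|$.
\end{lemma}

\begin{proof}
 The condition $\Psi(x,y) \neq \emptyset$ defines an equivalence relation.
 Color the points by their equivalence classes.
 A map has a lift if and only if it preserves these colors, so Theorem~\ref{thm:hypergraph} yields the coset of all maps in $\Lambda$ that have a lift.
 Suppose that it is non-empty, and write it as $\theta \circ \Gamma$.
 The lifts of the elements of $\Gamma$ form a group $\Delta$, which maps onto $\Gamma$ with kernel $\prod_{x \in V_1} \Psi(x,x)$.
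 So $\Delta \in \mgamma_t$, and $\Delta$ is generated by this kernel and one lift of each generator of $\Gamma$.
 We return $\widehat\theta \circ \Delta$ for any lift $\widehat\theta$ of $\theta$.
\end{proof}

\subsection{Following Color Refinement with a Coset}

The next lemma is a variant of \cite[Lemma 5.2]{Neuen22}.

\begin{lemma}
 \label{la:follow}
 For $i \in \{1,2\}$, let $H_i$ be a colored graph with at most $n$ vertices, and let $D_i$ be isolated by the coarsest stable refinement of its partition into color classes.
 In time $n^{\polylog(t)}$ one can compute a $\mgamma_t$-coset of color-preserving bijections from $D_1$ to $D_2$ that contains $\phi|_{D_1}$ for every isomorphism $\phi\colon H_1 \to H_2$ with $\phi(D_1) = D_2$.
\end{lemma}

\begin{proof}
 Run $n$ rounds of Refine and Split on both graphs in parallel.
 For the current partitions $\CP_1$ and $\CP_2$, we maintain a $\mgamma_t$-coset $\Lambda$ from $\CP_1$ to $\CP_2$ that contains all maps induced by isomorphisms.
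 Initially, $\Lambda$ consists of the bijection that matches equal colors, if there is one.

 For a Refine step, encode the new class of a vertex $v \in P \in \CP_i$ by the hyperedge
 \[\{(P,n)\} \cup \{(Q,|N(v) \cap Q|) \mid Q \in \CP_i\} \subseteq \CP_i \times \{0,\dots,n\}.\]
 Different new classes have different hyperedges.
 Let $\Lambda$ act on the first coordinate and apply Theorem~\ref{thm:hypergraph}.
 The action of the resulting coset on the hyperedges is the new $\Lambda$.
 For a Split step, apply Lemma~\ref{la:lift}, where $\Omega_P$ is the set of new classes inside $P$ and $\Psi(P,P')$ consists of all bijections from $\Omega_P$ to $\Omega_{P'}$.

 At the end, the vertices of $D_i$ are classes of $\CP_i$.
 Use Theorem~\ref{thm:hypergraph} to keep only the maps that take $D_1$ onto $D_2$ and preserve colors there, and restrict them to $D_1$.
\end{proof}

\subsection{Attaching Components}

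For connected sets $Y$ and $Y'$ in colored graphs $H$ and $H'$, let $\Phi(Y,Y')$ be the coset of all bijections $N(Y) \to N(Y')$ that extend to an isomorphism from $H[N[Y]]$ to $H'[N[Y']]$.
If both neighborhoods are empty, then $\Phi(Y,Y')$ contains the empty map if $H[Y] \cong H'[Y']$, and it is empty otherwise.
These cosets are closed under inverses and composition.

\begin{lemma}
 \label{la:attach}
 For $i \in \{1,2\}$, let $H_i$ be a connected colored graph with at most $n$ vertices, and let $\emptyset \neq D_i \subseteq V(H_i)$ be such that every component of $H_i - D_i$ has at most $t$ neighbors.
 Suppose we are given $\Phi(Y,Y')$ for all pairs of these components, from the same graph or not, and a $\mgamma_t$-coset $\Lambda$ from $D_1$ to $D_2$.
 Then the coset of all maps in $\Lambda$ that extend to an isomorphism $H_1 \to H_2$ can be computed in time $n^{\polylog(t)}$.
\end{lemma}

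\begin{proof}
 We may assume that the graphs are disjoint.
 Let $\CS_i$ be the set of neighborhoods of the components of $H_i - D_i$.
 For $S,S' \in \CS_1 \cup \CS_2$, let $\Psi(S,S')$ be the set of all $\psi\colon S \to S'$ for which there is a bijection $Y \mapsto Y'$ from the components with neighborhood $S$ to those with neighborhood $S'$ such that $\psi \in \Phi(Y,Y')$ for all $Y$.
 These sets are closed under inverses and composition.
 A bijection $\phi\colon D_1 \to D_2$ extends to an isomorphism if and only if
 \begin{enumerate}[label=(\roman*)]
  \item\label{i:iso} it is an isomorphism from $H_1[D_1]$ to $H_2[D_2]$ that maps $\CS_1$ onto $\CS_2$, and
  \item\label{i:psi} $\phi|_S \in \Psi(S,\phi(S))$ for all $S \in \CS_1$.
 \end{enumerate}

 We first compute the sets $\Psi(S,S')$.
 Say that $Y$ and $Y'$ have the same \emph{type} if $\Phi(Y,Y') \neq \emptyset$.
 For each type $c$, fix a component $R_c$ of this type and a bijection $\lambda_c\colon N(R_c) \to \{1,\dots,|N(R_c)|\}$.
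 To a component $Y$ of type $c$ assign the pair $(c,L_Y)$, where $L_Y \coloneqq \lambda_c \circ \Phi(Y,R_c)$.
 Then $\psi \in \Phi(Y,Y')$ if and only if the types agree and $L_Y \circ \psi^{-1} = L_{Y'}$.
 So Theorem~\ref{thm:labeling} computes $\Psi(S,S')$.

 Next, use Theorem~\ref{thm:hypergraph} to reduce $\Lambda$ to the maps that satisfy \ref{i:iso}.
 We can now view $\Lambda$ as a coset from $D_1 \uplus \CS_1$ to $D_2 \uplus \CS_2$.
 Apply Lemma~\ref{la:lift} with $\Omega_v \coloneqq \{v\}$ for vertices $v$, and with a separate copy $\Omega_S \coloneqq \{S\} \times S$ of each neighborhood $S$.
 We allow the unique map between any two vertices, the maps in $\Psi(S,S')$ between two copies, and no maps between a vertex and a copy.
 A lift thus consists of some $\phi \in \Lambda$ and a choice of $\psi_S \in \Psi(S,\phi(S))$ for every $S \in \CS_1$.
 It preserves the family of all pairs $\{v,(S,v)\}$ with $v \in S$ if and only if $\psi_S = \phi|_S$ for all $S$.
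 Theorem~\ref{thm:hypergraph} finds the lifts with this property.
 Their restrictions to $D_1$ are exactly the maps in $\Lambda$ that also satisfy \ref{i:psi}.
\end{proof}

\section{The Structure of Graphs Excluding a Minor}
\label{sec:structure}

From now on, let $h \geq 2$ and $t \coloneqq ah^4$, where $a$ is the constant from Theorem~\ref{thm:degree}.

\subsection{The Strategy}

To apply the subroutines, we need an isomorphism-invariant set $D$ with two properties.
The components outside $D$ must have few neighbors (for Lemma~\ref{la:attach}), and $D$ must become isolated once we mark one of polynomially many small sets (for Lemma~\ref{la:follow}).
We take for $D$ the closure of an initial set.
The two theorems of this section provide the two properties.

\begin{definition}
 A set $S \subseteq V(G)$ is \emph{cohesive} if $|S| < h$ and no two vertices of $S$ are separated in $G$ by a set of at most $t$ vertices.
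\end{definition}

Subsets of cohesive sets are cohesive.

\begin{theorem}
 \label{thm:separator}
 Suppose that $K_h$ is not a topological subgraph of $G$.
 Then $N(Z)$ is cohesive for every $X \subseteq V(G)$ and every component $Z$ of $G - \cl^G(X)$.
\end{theorem}

The bound $|N(Z)| < h$ is \cite[Theorem 4.1]{GroheNW23}.
The additional connectivity costs only one line in the proof, and it is what makes the next theorem easy.

\begin{theorem}
 \label{thm:initial}
 There is an isomorphism-invariant polynomial-time algorithm that, given $h$ and a connected $n$-vertex graph $G$, either correctly reports that $K_h$ is a topological subgraph of $G$, or returns a non-empty set $A \subseteq V(G)$ and a non-empty family $\CX$ of at most $n^2$ subsets of $A$ such that
 \[|X| \leq t \quad\text{and}\quad A \subseteq \cl^G(X) \qquad\text{for all } X \in \CX.\]
\end{theorem}

\subsection{The Boundary of a Closure}

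As in \cite{GroheNW23}, we connect the vertices of $N(Z)$ by many disjoint trees that follow one pattern of classes.
Let $T$ be a tree whose nodes are pairwise disjoint subsets of $V(G)$.
A \emph{copy} of $T$ consists of one vertex $x_P \in P$ for each node $P$, such that $x_Px_Q \in E(G)$ for all $PQ \in E(T)$.
A \emph{cover} of $T$ is a vertex set that meets every copy.

\begin{lemma}
 \label{la:packing}
 Let $k$ be the maximum number of pairwise disjoint copies of $T$, and let $s$ be the number of nodes of $T$ whose degree is not $2$.
 Then $T$ has a cover of size at most $sk$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:separator}]
 Consider the stable partition that defines $\cl^G(X)$.
 Let $K$ be the graph whose nodes are the classes that meet $Z$, with two classes adjacent if $G$ has an edge between them.
 Since $Z$ is connected, so is $K$.
 Each node of $K$ has more than $t$ vertices and is disjoint from $\cl^G(X)$.

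 Let $\emptyset \neq S \subseteq N(Z)$.
 Every $v \in S$ forms a singleton class and has a neighbor in some node $P_v$ of $K$.
 By stability, $v$ is adjacent to all vertices of $P_v$.
 Let $T$ be a minimal subtree of $K$ that contains $P_v$ for all $v \in S$.
 Then every copy of $T$ is connected, avoids $S$, and contains a neighbor of every vertex of $S$.

 \begin{claim}
  \label{cl:cover}
  Every cover $F$ of $T$ has more than $t$ vertices.
 \end{claim}
 \begin{claimproof}
  Root $T$ anywhere and choose a random copy as follows.
  Pick a vertex of the root uniformly.
  For each child $Q$ of a node $P$, pick $x_Q$ uniformly among the neighbors of $x_P$ in $Q$.
  By stability, the edges between $P$ and $Q$ form a non-empty biregular graph.
  So if $x_P$ is uniform in $P$, then $x_Q$ is uniform in $Q$.
  Hence the copy meets $F$ with probability at most $\sum_P |F \cap P|/|P| \leq |F|/(t+1)$.
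  Since $F$ is a cover, this probability is $1$.
 \end{claimproof}

 For $S = \{u,v\}$, a set that separates $u$ and $v$ is a cover of $T$, so it has more than $t$ vertices.

 Now suppose that we can choose $S$ of size $h$.
 Then $T$ has at most $h$ leaves, and therefore at most $2h$ nodes whose degree is not $2$.
 By Lemma~\ref{la:packing} and Claim~\ref{cl:cover}, there are more than $t/(2h) \geq \binom{h}{2}$ disjoint copies of $T$.
 Joining each pair of vertices of $S$ through a copy of its own gives a subdivision of $K_h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:packing}]
 Call the nodes whose degree is not $2$ \emph{principal}, and root $T$ at a principal node $R$.
 Let $T_P$ be the subtree rooted at $P$.
 Fix $k$ disjoint copies of $T$, and let $X_P$ be the set of the $k$ vertices they use in $P$.
 Let $W_P$ be the set of all $x \in P \setminus X_P$ such that $X_P \cup \{x\}$ is the set of roots of $k+1$ disjoint copies of $T_P$.
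 By the maximality of $k$, we have $W_R = \emptyset$.

 Let $Q \neq R$ be principal and let $P$ be its nearest principal proper ancestor; we call $Q$ a \emph{successor} of $P$.
 Let $G_Q$ be the digraph on the union of the nodes of the path from $P$ to $Q$ in $T$.
 Its arcs are the edges of $G$ between consecutive nodes, directed towards $Q$.
 Let $B_Q$ be the set of all $x \in P \setminus X_P$ for which there is no $y \in W_Q$ such that $G_Q$ has $k+1$ disjoint paths from $X_P \cup \{x\}$ to $X_Q \cup \{y\}$.
 The fixed copies contain $k$ disjoint paths from $X_P$ to $X_Q$.
 Apply Theorem~\ref{thm:menger} to them, with $U = X_P \cup B_Q$ and $W = X_Q \cup W_Q$.
 The definition of $B_Q$ rules out the second outcome.
 So there is a set $F_Q$ of at most $k$ vertices that meets all paths in $G_Q$ from $X_P \cup B_Q$ to $X_Q \cup W_Q$.

 Consider a copy $(x_P)$ of $T$ that avoids all sets $F_Q$.
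 We show by induction from the leaves that $x_P \in X_P \cup W_P$ for every principal node $P$.
 Suppose that $x_P \notin X_P$.
 For each successor $Q$ of $P$, the copy contains a path in $G_Q$ from $x_P$ to $x_Q \in X_Q \cup W_Q$.
 This path avoids $F_Q$, so $x_P \notin B_Q$.
 Thus $G_Q$ has $k+1$ disjoint paths from $X_P \cup \{x_P\}$ to $X_Q \cup \{y\}$ for some $y \in W_Q$, and these paths continue into $k+1$ disjoint copies of $T_Q$.
 The branches of $T_P$ for different successors share only the node $P$.
 Together they give $k+1$ disjoint copies of $T_P$ with roots $X_P \cup \{x_P\}$ (trivially so if $P$ has no successor).
 Hence $x_P \in W_P$.

 At the root we obtain $x_R \in X_R$.
 So $X_R$ and the $s-1$ sets $F_Q$ together form a cover.
\end{proof}

\subsection{Finding an Initial Set}

We begin with the count of edges announced in the introduction.
Greedy arguments of this kind are standard for sparse graphs (see, e.g., \cite{GajarskyHOORRVS17}).

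\begin{lemma}
 \label{la:pair}
 Suppose that $K_h$ is not a topological subgraph of $G$.
 Let $A \subseteq V(G)$ be such that $|A| > t$ and every component of $G - A$ has fewer than $h$ neighbors.
 Then some two vertices of $A$ are separated by a set of at most $t$ vertices.
\end{lemma}

\begin{proof}
 Let $H$ arise from $G[A]$ by turning $N(Y)$ into a clique for every component $Y$ of $G - A$.
 We build a subgraph $H_0$ of $H$ by starting from $G[A]$ and going through the components $Y$ one at a time.
 If $N(Y)$ is not yet a clique of $H_0$, we add one missing edge and call $Y$ \emph{used}.
 Each added edge can be routed through its own component, so $H_0$ is a topological subgraph of $G$.
 By Theorem~\ref{thm:degree}, its average degree is at most $ah^2$.

 The neighborhood of an unused component is a clique of $H_0$.
 So every edge of $H$ lies in $G[A]$ or in the neighborhood of a used component, which gives $|E(H)| \leq \binom{h}{2}|E(H_0)|$.
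 Therefore some vertex $u$ has at most $\binom{h}{2}ah^2 \leq t/2$ neighbors in $H$.
 As $|A| > t$, some $v \in A \setminus \{u\}$ is not among them.
 On any path from $u$ to $v$ in $G$, the first vertex of $A$ after $u$ is a neighbor of $u$ in $H$.
 So these neighbors separate $u$ and $v$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
 The algorithm goes through all choices of
 \begin{itemize}[nosep]
  \item two distinct vertices $u$ and $v$,
  \item a component $Z$ of $G - \cl^G(\{u,v\})$, and
  \item a component $Y$ of $G - N[Z]$.
 \end{itemize}
 For each choice, let $Y'$ be the component of $G - N[Y]$ that contains $Z$.
 We call $Y$ and $Y'$ \emph{partners}.
 They are disjoint and non-adjacent, and
 \begin{equation}
  \label{eq:partners}
  N(Y') = N(Y) \subseteq N(Z).
 \end{equation}
 Indeed, $N(Y') \subseteq N(Y) \subseteq N(Z)$ by the choice of the two components, and so every vertex of $N(Y)$ has a neighbor in $Z \subseteq Y'$.

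 A set is \emph{light} if it has a partner of at least the same size.
 Let $A$ be the set of vertices that lie in no light set.
 If $|A| \leq t$, let $\CX \coloneqq \{A\}$.
 Otherwise, let $\CX$ consist of all two-element sets $X \subseteq A$ with $A \subseteq \cl^G(X)$.
 The algorithm reports a topological $K_h$ if $A$ or $\CX$ is empty, and otherwise returns $A$ and $\CX$.
 It is isomorphism-invariant and runs in polynomial time, and any returned pair has the stated properties.

 It remains to show that $A$ and $\CX$ are non-empty if $K_h$ is not a topological subgraph of $G$.
 In this case light sets have cohesive neighborhoods, by Theorem~\ref{thm:separator} and \eqref{eq:partners}.

 \begin{claim}
  \label{cl:nested}
  If $Y_1$ and $Y_2$ are light and $Y_1 \cup Y_2$ is connected, then one of them contains the other.
 \end{claim}
 \begin{claimproof}
  Suppose not.
  Then there is a vertex $x \in N(Y_1) \cap Y_2$, and likewise $N(Y_2)$ meets $Y_1$.
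  Since $N(Y_2)$ is cohesive and $|N(Y_1)| \leq t$, it follows that $N(Y_2) \subseteq N[Y_1]$.
  Let $Y_1'$ be a partner of $Y_1$ with $|Y_1'| \geq |Y_1|$.
  It avoids $N[Y_1]$, and $x \in N(Y_1) = N(Y_1')$.
  So $Y_1' \cup \{x\}$ is connected, avoids $N(Y_2)$ and meets $Y_2$.
  It is therefore contained in $Y_2$, and $|Y_1| \leq |Y_1'| < |Y_2|$.
  By symmetry also $|Y_2| < |Y_1|$, a contradiction.
 \end{claimproof}

 By the claim, the inclusion-maximal light sets are pairwise disjoint and non-adjacent.
 So they are exactly the components of $G - A$, and these components have fewer than $h$ neighbors each.
 Moreover $A \neq \emptyset$, because $G$ is connected and $V(G)$ is not light.

 If $|A| \leq t$, we are done.
 Otherwise, Lemma~\ref{la:pair} gives $u,v \in A$ that are separated by at most $t$ vertices.
 Let $Z$ be any component of $G - \cl^G(\{u,v\})$.
 As $N(Z)$ is cohesive, it does not contain both $u$ and $v$; say $u \notin N[Z]$.
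 The component $Y$ of $G - N[Z]$ that contains $u$ is not light, because $u \in A$.
 So its partner $Y' \supseteq Z$ is light, and $Z$ avoids $A$.
 This shows that $A \subseteq \cl^G(\{u,v\})$, that is, $\{u,v\} \in \CX$.
\end{proof}

\section{The Isomorphism Test}
\label{sec:algorithm}

We now combine the two structural theorems with the two subroutines.

\begin{theorem}
 \label{thm:test}
 There is an algorithm that, given $h \geq 2$ and colored $n$-vertex graphs $G_1$ and $G_2$, runs in time $n^{\polylog(h)}$ and either decides whether $G_1 \cong G_2$ or correctly reports that $K_h$ is a topological subgraph of $G_1$.
\end{theorem}

\begin{proof}
 We first decompose each graph $G \in \{G_1,G_2\}$ into connected sets called \emph{pieces}.
 The components of $G$ are pieces.
 For a piece $Z$, let $A_Z$ and $\CX_Z$ be the output of Theorem~\ref{thm:initial} on $G[Z]$, and let
 \[H_Z \coloneqq G[N[Z]] \qquad\text{and}\qquad D_Z \coloneqq \cl^{H_Z}(A_Z \cup N(Z)).\]
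 The components of $H_Z - D_Z$ are again pieces, the \emph{children} of $Z$.
 They are subsets of $Z \setminus A_Z$, so they have the same neighbors in $H_Z$ as in $G$.
 The sets $A_Z$ are non-empty and pairwise disjoint.
 Hence $G$ has at most $n$ pieces, and we find them in polynomial time.

 The decomposition \emph{fails} if Theorem~\ref{thm:initial} reports a topological $K_h$ or some piece has at least $h$ neighbors.
 In either case $K_h$ is a topological subgraph of $G$; in the second case this follows from Theorem~\ref{thm:separator} applied to $H_Z$, where $Z$ is the parent of the piece.
 If the decomposition fails for $G_1$, we report this.
 If it fails only for $G_2$, then the graphs are not isomorphic, by isomorphism-invariance.
 So assume that it succeeds for both.

 For $X \in \CX_Z$, let $H_{Z,X}$ be the graph $H_Z$ in which the color of each vertex also records which of the sets $N(Z)$, $X$ and $Z \setminus X$ contains it.

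 \begin{claim}
  \label{cl:isolated}
  Every stable partition $\CQ$ that refines the coloring of $H_{Z,X}$ isolates $D_Z$.
 \end{claim}
 \begin{claimproof}
  The sets $N(Z)$ and $X$ are unions of classes and have size at most $t$, so $\CQ$ isolates them.
  By \ref{p:restrict}, the classes inside $Z$ form a stable partition of $G[Z]$.
  By \ref{p:isolate}, they isolate $\cl^{G[Z]}(X) \supseteq A_Z$.
  So $\CQ$ isolates $A_Z \cup N(Z)$, and \ref{p:isolate} applied to $H_Z$ shows that it isolates $D_Z$.
 \end{claimproof}

 We compute $\Phi(Z_1,Z_2)$ for all pairs of pieces, from the same graph or not, in order of increasing $\max(|Z_1|,|Z_2|)$.
 When we reach $(Z_1,Z_2)$, the cosets for all pairs of children of these two pieces are therefore known.
 Write $H_i \coloneqq H_{Z_i}$ and $D_i \coloneqq D_{Z_i}$, and fix some $X_1 \in \CX_{Z_1}$.
 For every $X_2 \in \CX_{Z_2}$ we do the following.
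 \begin{enumerate}
  \item Apply Lemma~\ref{la:follow} to the graphs $H_{Z_i,X_i}$ and the sets $D_i$, as Claim~\ref{cl:isolated} allows.
   This gives a $\mgamma_t$-coset $\Lambda$ from $D_1$ to $D_2$.
   Its elements preserve colors, so they map $N(Z_1)$ onto $N(Z_2)$.
  \item Apply Lemma~\ref{la:attach} to the graphs $H_i$, the sets $D_i$ and $\Lambda$.
   This gives the maps in $\Lambda$ that extend to isomorphisms $H_1 \to H_2$.
   Restrict them to $N(Z_1)$.
 \end{enumerate}
 All maps found in this way lie in $\Phi(Z_1,Z_2)$.
 Conversely, let $\phi\colon H_1 \to H_2$ be an isomorphism that maps $N(Z_1)$ onto $N(Z_2)$.
 It maps $Z_1$ onto $Z_2$.
 By isomorphism-invariance, it maps $D_1$ onto $D_2$, and $X_1$ onto some $X_2 \in \CX_{Z_2}$.
 For this $X_2$, it is an isomorphism from $H_{Z_1,X_1}$ to $H_{Z_2,X_2}$, so its restriction to $N(Z_1)$ is found.
 Hence $\Phi(Z_1,Z_2)$ is the union of the computed cosets.

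 Finally, a component $Z_1$ of $G_1$ and a component $Z_2$ of $G_2$ are isomorphic if and only if $\Phi(Z_1,Z_2) \neq \emptyset$.
 Counting the components of each isomorphism type decides whether $G_1 \cong G_2$.

 There are $\CO(n^2)$ pairs of pieces and at most $n^2$ sets $X_2$ for each pair.
 Every call of a subroutine takes time $n^{\polylog(t)} = n^{\polylog(h)}$.
\end{proof}

Theorem~\ref{thm:main} follows by running this algorithm for $h = 2,3,\dots$ until it decides.
This happens at the latest for the first $h$ such that $K_h$ is not a topological subgraph of $G_1$.

\section{Conclusion}

The graph theory behind the $n^{\polylog(h)}$ isomorphism test reduces to Menger's theorem, a bound on the average degree, and the fact that the smaller sides of cohesive separators are nested or non-adjacent.
Our threshold is $t = \CO(h^4)$, compared with $\CO(h^5)$ in \cite{NeuenTop}.
For excluded minors, using the Kostochka-Thomason bound \cite{Kostochka84,Thomason84} in Lemma~\ref{la:pair} lowers it to $\CO(h^3\sqrt{\log h})$, compared with $\CO(h^3\log h)$ in \cite{GroheNW23}.
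On the other hand, we individualize two vertices of a large initial set where those papers individualize one.
This costs only a polynomial factor in the running time, but it means that we have not reproved their additional results on the stabilizers of single vertices.

The two group-theoretic algorithms remain the deep part of the proof.
Some input of this kind is to be expected.
The incidence graph of a hypergraph on $h$ points has no $K_{h+2}$ minor, so Theorem~\ref{thm:test} contains an $(h+m)^{\polylog(h)}$ isomorphism test for such hypergraphs with $m$ hyperedges.
Theorem~\ref{thm:labeling}, however, is used only for components with equal neighborhoods, and it would be interesting to know whether Theorem~\ref{thm:hypergraph} alone suffices.

\end{document}
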